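\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Trim}{\operatorname{Trim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}

\title{Sub-Gaussian estimation of degenerate $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joly and Lugosi showed that the mean of a kernel with variance $\sigma^2$, degenerate of order $q-1$, can be estimated with error of order $\sigma(t/n)^{q/2}$ at confidence $1-e^{-t}$. Under the same assumptions we obtain the error $\sigma\sqrt t/n^{q/2}+\tau\,(t/n)^{q/2}$, where $\tau^2$ is the part of the variance carried by the most extreme fraction $t/n$ of the values of the kernel. The leading term is sub-Gaussian for every $q$. The estimator can therefore be more accurate than the $U$-statistic and its Gaussian chaos limit, even for bounded kernels. It needs no knowledge of $q$, $\sigma$ or $\tau$. We prove a matching minimax lower bound.
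\end{abstract}

\section{Introduction}

Degenerate $U$-statistics govern the null behavior of many tests and the higher-order fluctuations of many estimators. Let $X_1,\ldots,X_n$ be independent with distribution $P$ on a measurable space $\X$. Let $h:\X^m\to\R$ be a symmetric kernel such that $h(X_1,\ldots,X_m)$ has mean $m_h$ and variance $\sigma^2<\infty$. The usual estimator of $m_h$ is the average $U_n(h)$ of $h$ over all $m$-tuples of observations with different indices. It is analyzed through the orthogonal decomposition of \cite{Ho48},
\begin{equation}\label{eq:hoeff}
h(x)=\sum_{W\subset[m]}\pi_{|W|}h(x_W),\qquad
\pi_jh(x_1,\ldots,x_j)=(\delta_{x_1}-P)\times\cdots\times(\delta_{x_j}-P)\times P^{m-j}h,
\end{equation}
where $[m]=\{1,\ldots,m\}$. For $j\ge1$ the kernel $\pi_jh$ is \emph{canonical}: its integral in each variable vanishes almost everywhere. With $\sigma_j^2=P^j(\pi_jh)^2$ we have $\sigma^2=\sum_{j\ge1}\binom mj\sigma_j^2$. For $q\in[m]$, we call $h$ \emph{$P$-degenerate of order $q-1$} if $\sigma_j=0$ for $1\le j<q$. We allow $\sigma_q=0$, and $q=1$ is no restriction. Throughout, $\delta\in(0,1/2)$ and
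\[
t=\log(1/\delta).
\]

If $h-m_h$ is bounded and canonical, \cite{ArGi93} bound the deviation of $U_n(h)$ at confidence $1-\delta$ by a multiple of
\begin{equation}\label{eq:AG}
\sigma\Big(\frac tn\Big)^{m/2}+\|h-m_h\|_\infty\Big(\frac tn\Big)^{(m+1)/2}.
\end{equation}
For heavy-tailed kernels $U_n(h)$ satisfies no such inequality. \cite{JoLu16} replaced it by a median of decoupled $U$-statistics. Assuming only finite variance and degeneracy of order $q-1$, their Theorem 1 gives an error of order
\begin{equation}\label{eq:JL}
\sigma\,(t/n)^{q/2}.
\end{equation}
Subsequent work treats randomized and incomplete blocks \citep{LaClBe19,HiLe26}, matrix-valued kernels \citep{MiWe20} and outliers \citep{LaStCl21}. To our knowledge, it does not improve the order of \eqref{eq:JL} for degenerate kernels. For $U_n(h)$ itself, the sharp inequalities of \cite{GiLaZi00} and \cite{Ad06} replace the first term of \eqref{eq:AG} by the quantile of a Gaussian chaos, whose order was determined by \cite{La06}. For a fixed kernel this quantile still grows like $t^{m/2}$.

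When $\sigma_q>0$, the standard deviation of $U_n(h)$ is asymptotically of order $\sigma_qn^{-q/2}$. A \emph{sub-Gaussian} estimator, in the sense of \cite{Cat12} and \cite{DeLeLuOl16}, should thus have error $\sigma_q\sqrt t/n^{q/2}$. We construct such an estimator and determine the price of heavy tails. The price is expressed by the \emph{tail variance}
\[
\tau(\epsilon)^2=\sup\big\{P^m[(h-m_h)^2\psi]\ :\ 0\le\psi\le1,\ P^m\psi\le\epsilon\big\},\qquad 0<\epsilon\le1 .
\]
The function $\tau(\epsilon)/\sqrt\epsilon$ is nonincreasing, and
\begin{equation}\label{eq:tau}
\sqrt\epsilon\,\sigma\le\tau(\epsilon)\le\sigma,\qquad \lim_{\epsilon\to0}\tau(\epsilon)=0 .
\end{equation}
Our main result, Theorem \ref{thm:main}, replaces \eqref{eq:JL} by
\[
\sigma_q\frac{\sqrt t}{n^{q/2}}+\tau\Big(\frac tn\Big)\Big(\frac tn\Big)^{q/2}
\]
with no additional assumption on the kernel. Theorem \ref{thm:lower} shows that both terms are necessary. The following example explains how an estimator can do better than the Gaussian chaos.

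\medskip\noindent{\bf Example.}
Let the $X_i$ be uniform signs and $h(x)=m_h+x_1\cdots x_q$. Then $n^{q/2}(U_n(h)-m_h)$ converges in law to the $q$-th Hermite polynomial of a standard normal variable, so the factor $t^{q/2}$ is unavoidable for $U_n(h)$. However, degeneracy is information that $U_n(h)$ does not use. For any degenerate kernel of two variables and almost all $x',x'',y',y''$, the function
\[
(x,y)\mapsto\big(h(x,y')-h(x,y'')\big)\big(h(x',y)-h(x'',y)\big)
\]
is canonical, and it can be evaluated without knowing $P$ or $m_h$. Subtracting a multiple of it from $h$ preserves the mean and the degeneracy. For $h(x,y)=m_h+xy$, a suitable choice removes the fluctuation altogether.
\medskip

We learn such control variates from the data and use them to remove the large singular values of the kernel, for every way of splitting its variables in two. Adamczak's inequality then gives Gaussian deviations for what is left. Several ingredients are borrowed. Control variates are known to improve rates in Monte Carlo integration \citep{OaGiCh17,PoSe19}. Ours have the form of a regularized skeleton, or Nystr\"om, approximation \citep{GoTyZa97}, which we analyze by a matrix Bernstein inequality in the manner of \cite{Ba13}. Our trimming is close to the notion of resilience of \cite{StChVa18}, and the parameters are chosen by the method of \cite{Le90}.

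Section \ref{sec:main} defines the estimator and proves the upper bounds. Section \ref{sec:lower} contains the lower bounds. The Appendix states the two concentration inequalities we rely on and proves two sampling lemmas.

\section{Sub-Gaussian $U$-estimation}\label{sec:main}

Put $V=4\lceil t\rceil$ and $L=m2^m+1$, and assume $n\ge16mLt$. Let $N$ be the largest multiple of $2m$ with $LVN\le n$. Then
\begin{equation}\label{eq:N}
4t\le V\le 8t,\qquad t/n\le1/N\le16Lt/n .
\end{equation}
Form $L$ disjoint \emph{groups}, each consisting of $V$ disjoint \emph{blocks} of $N$ observations, and pair off the observations within each block. If $B$ is a union of blocks, with $|B|$ observations and pairs $(Y_i,Y_i')$, write $\mu_B$ for its empirical measure and set
\[
T_B\phi=|B|^{-1/2}\big(\phi(Y_i)-\phi(Y_i')\big)_{i\le|B|/2}\in\R^{|B|/2}.
\]
A \emph{half-sample} is a union of $V/2$ blocks of one group. It has $n_0=NV/2$ observations.

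We first define an estimator $\widehat m_{k,\lambda}$ with parameters $k\in[m]$ and $\lambda>0$. List the nonempty proper subsets of $[k]$ as $J_1,\ldots,J_\ell$ in order of nondecreasing size, so that $\ell=2^k-2$. The construction has rounds $0,\ldots,\ell+1$. Round $0$ uses one group, and each later round uses $k$ new groups. A \emph{selection} for a round is a choice of one half-sample in each of its groups. Suppose for now that all selections are given.

\medskip\noindent\emph{Round $0$.}
Let $h_0(x_1,\ldots,x_k)$ be the average of
\begin{equation}\label{eq:reduce}
\sum_{S\subset[k]}\frac{\binom m{|S|}}{\binom k{|S|}}
\Big(\prod_{a\in S}(\delta_{x_a}-\delta_{y_a})\times\prod_{a\in[m]\setminus S}\delta_{y_a}\Big)h
\end{equation}
over the selected blocks and over all $m$-tuples $y$ of observations with different indices in such a block. The products are product measures. If $k=m$, then $h_0=h$.

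\medskip\noindent\emph{Round $i$, $1\le i\le\ell$.}
Let $J=J_i$ and let $(B_1,\ldots,B_k)$ be the selection. For $S\subset[k]$, let $T_S$ apply $T_{B_a}$ in the $a$-th variable for every $a\in S$. Put
\[
\sC=T_{J^c}h_{i-1},\qquad \sR=T_Jh_{i-1},\qquad \sG=T_{[k]}h_{i-1},\qquad
\sM=\sG^*(\sG\sG^*+\lambda^2)^{-1}.
\]
Here $\sC(x_J)$ is a row vector, $\sR(x_{J^c})$ is a column vector, and $\sG$ is the matrix with row indices from $J$ and column indices from $J^c$. Define
\[
h_i(x)=h_{i-1}(x)-\sC(x_J)\,\sM\,\sR(x_{J^c}).
\]

\noindent\emph{Round $\ell+1$.}
With the selection $(B_1,\ldots,B_k)$, compute $\Phi=\mu_{B_1}\times\cdots\times\mu_{B_k}h_\ell$.
\medskip

We now eliminate the selections. A \emph{box} for a round is a choice of at least $3V/4$ blocks in each of its groups. For a function $\Psi$ of the selection $\mathbf B$ of round $i$, let
\[
\Trim_i\Psi=\min_{\text{boxes }\mathbf A}\ \max_{\mathbf B\subset\mathbf A}\Psi(\mathbf B),
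\qquad\text{and set}\qquad
\widehat m_{k,\lambda}=\Trim_0\Trim_1\cdots\Trim_{\ell+1}\Phi .
\]
Any two boxes contain a common selection. Consequently,
\begin{equation}\label{eq:trim}
|\Psi-m_h|\le r\ \text{ on all selections in some box}\quad\Longrightarrow\quad|\Trim_i\Psi-m_h|\le r .
\end{equation}

It remains to choose $k$ and $\lambda$. All the $\widehat m_{k,\lambda}$ can be computed from the first $L-1$ groups. Cut each block $\beta$ of the last group into $N/(2m)$ pairs $(\mathbf Y_i,\mathbf Y_i')$ of disjoint $m$-tuples, and let $\widehat\sigma$ be a median of the $V$ numbers
\[
s_\beta(h)=\Big(\frac mN\sum_i\big(h(\mathbf Y_i)-h(\mathbf Y_i')\big)^2\Big)^{1/2}.
\]
For $r\in2^{\mathbb Z}$, let $k(r)$ be the least $k\in[m]$ with $2\widehat\sigma\le rN^{(k+1)/2}$, or $m$ if there is none. Let $\mathcal I_r$ be the closed interval with center $\widehat m_{k(r),\,rN^{k(r)/2}}$ and radius $C_1r$, where $C_1=C_1(m)$ is the constant of Proposition \ref{prop:fixed} below. The nonempty sets among $\bigcap_{r'\ge r}\mathcal I_{r'}$, $r\in2^{\mathbb Z}$, are nested compact intervals. Our estimator $\widehat m$ is the midpoint of their intersection (or $0$ if all these sets are empty).

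The estimator depends only on $m$, $\delta$ and the values of $h$ on the sample. We make no claim of computational efficiency and do not optimize constants.

\subsection{Degenerate kernels with finite variance}

\begin{theorem}\label{thm:main}
Let $1\le q\le m$ and let $h:\X^m\to\R$ be a symmetric kernel with finite variance that is $P$-degenerate of order $q-1$. Let $\delta\in(0,1/2)$, $t=\log(1/\delta)$ and $n\ge16m(m2^m+1)t$. With probability at least $1-\delta$,
\begin{equation}\label{eq:main}
|\widehat m-m_h|\le K_m\left(\sigma_q\frac{\sqrt t}{n^{q/2}}+\tau\Big(\frac tn\Big)\Big(\frac tn\Big)^{q/2}\right),
\end{equation}
where $K_m$ depends only on $m$.
\end{theorem}

By \eqref{eq:tau}, the bound is never of larger order than \eqref{eq:JL}. For each fixed kernel with $\sigma_q>0$ there is a sequence $t_n\to\infty$ with $\tau(t_n/n)\,t_n^{(q-1)/2}\le\sigma_q$. For $t\le t_n$ the bound is at most $2K_m\sigma_q\sqrt t/n^{q/2}$, which is of order $\sqrt{t\Var U_n(h)}$. In this range the gain over \eqref{eq:JL}, and over the quantiles of the limit law of $U_n(h)$, grows like $t^{(q-1)/2}$.

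The theorem is deduced from a bound for fixed parameters. If $\sigma=0$, then $\widehat m=m_h$ almost surely, so assume $\sigma>0$. Write $\tau=\tau(1/N)$ and
\[
\lambda_q=\max\big(\tau,\ \sigma_qV^{-(q-1)/2}\big),\qquad
\lambda_k=\sigma N^{(k-q)/2}\quad(1\le k<q).
\]

\begin{prop}\label{prop:fixed}
There is $C_1\ge1$, depending only on $m$, such that for all $k\le q$ and $\lambda\ge\lambda_k$,
\[
\PP\big\{|\widehat m_{k,\lambda}-m_h|>C_1\lambda N^{-k/2}\big\}\le\frac{\delta}{8m}\sqrt{\frac{\lambda_k}{\lambda}} .
\]
\end{prop}

The proof requires some preparation. We say that a statement holds \emph{with overwhelming probability} (w.o.p.) if, for every $\gamma>0$, its constants can be chosen so that it fails with probability at most $e^{-\gamma V}$. These constants, including those implied by $\lesssim$ and $\asymp$, may depend only on $m$, $\gamma$ and the constants in the hypotheses. The notion is unaffected by a factor $CV^m$ in the failure probability, or by a union bound over the at most $2^{LV}$ sequences of selections. For instance, if $Z_1,\ldots,Z_V$ are independent and $\E Z_\beta^2\le z^2$, then
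\begin{equation}\label{eq:blocks}
\text{w.o.p., }|Z_\beta|\lesssim z\text{ for at least $3V/4$ indices $\beta$.}
\end{equation}
Indeed, more than $V/4$ of the $|Z_\beta|$ exceed $uz$ with probability at most $2^Vu^{-V/2}$.

We also use the truncation
\begin{equation}\label{eq:trunc}
h-m_h=g+g',\qquad \|g\|_\infty\le\sqrt N\tau,\qquad\|g'\|_2\le\tau ,
\end{equation}
where $g'=(h-m_h)\one_A$ and $A=\{|h-m_h|>\sqrt N\tau\}$. To see the last inequality, note that $P^m(A)<1/N$, since otherwise $\psi=\one_A/(NP^m(A))$ would contradict the definition of $\tau$.

Since $h$ is measurable for the product of a countably generated $\sigma$-field, we may assume that $\X$ is Polish. Let $\HH$ be $L^2(P)$ with the Hilbert norm
\[
\|\phi\|^2=N(P\phi)^2+\Var_P\phi .
\]
From here on a \emph{kernel} is an element of a tensor product of at most $m$ separable Hilbert spaces. Some factors are copies of $\HH$ that we regard as variables, and the others are \emph{passive}. Thus a kernel is a square-integrable, not necessarily symmetric, function with values in the product of the passive factors. We write $\|f\|$ for the tensor norm and $\|f\|_2$ for the usual $L^2$ norm. They coincide for canonical kernels. Applying $T_B$ in a variable turns it into a passive factor, and for every union of blocks $B$,
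\begin{equation}\label{eq:second}
\E\|T_Bf\|^2\le\|f\|^2,\qquad\E\|\sqrt N\mu_Bf\|^2\le\|f\|^2 .
\end{equation}
If $I$ is a set of factors and $v$ belongs to their tensor product, $f[v]$ denotes the partial inner product of $f$ with $v$. We put $\|f\|_I=\sup_{\|v\|\le1}\|f[v]\|$. This is the operator norm of $f$ between the factors in $I$ and the others, and $\|f\|_I\le\|f\|$.

Fix $k$ and $\lambda$. Put $\Lambda_\emptyset=\lambda^2V^{k-1}$ and $\Lambda_I=\lambda^2N^{|I|}$ for $I\ne\emptyset$. A kernel $b$ is \emph{tame}, with constant $K$, if it is canonical and
\[
\|b(x_I,\cdot)\|_2^2\le K\Lambda_I\quad\text{for every set $I$ of its variables and almost every $x_I$.}
\]
A kernel is \emph{regular} if it equals $b+e$ with $b$ tame and $\|e\|\lesssim\lambda$. The next two lemmas, proved in the Appendix, describe the effect of sampling on the two parts.

\begin{lemma}\label{lem:small}
Let $e\in\HH^{\otimes k}$ and consider a round other than round $0$. W.o.p.\ there is a box in which every selection satisfies
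\[
\max_{S\subset[k]}\|T_Se\|\lesssim\|e\|,\qquad N^{k/2}|\mu_{B_1}\times\cdots\times\mu_{B_k}e|\lesssim\|e\| .
\]
\end{lemma}

\begin{lemma}\label{lem:tame}
Let $b$ be tame and let $S$ be a set of its variables. Fix half-samples from different groups for the variables in $S$.
\begin{itemize}
\item[(a)] For every $\gamma>0$ we can write $T_Sb=b'+d$, where $\E\|d\|^2\le\lambda^2e^{-\gamma V}$ and $b'$ is almost surely tame, with a constant depending only on $m$, $\gamma$ and that of $b$. The kernels $b'$ and $d$ depend on the data only through these half-samples.
\item[(b)] W.o.p., for every set $I$ of factors disjoint from $S$ and all $v$ in their product,
\[
\|(T_Sb)[v]\|+\lambda\|v\|\asymp\|b[v]\|+\lambda\|v\| .
\]
\end{itemize}
\end{lemma}

The main step is to show that each round makes one more operator norm small without spoiling the earlier ones. This is where the order of the sets $J_i$ matters. Write $f_i=h_i-m_h$.

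\begin{lemma}\label{lem:step}
Let $1\le i\le\ell$. Fix the data and selections of the rounds before $i$. Suppose that $f_{i-1}$ is regular and $\|f_{i-1}\|_{J_j}\lesssim\lambda$ for $j<i$. Then w.o.p.\ there is a box for round $i$ such that, for all selections in it, $f_i$ is regular and $\|f_i\|_{J_j}\lesssim\lambda$ for $j\le i$.
\end{lemma}

\begin{proof}
Write $J=J_i$ and $f=f_{i-1}=b+e$. Since $T_B$ annihilates constants, $\sC=T_{J^c}f$, $\sR=T_Jf$ and $\sG=T_{[k]}f$. We regard $f,\sC,\sR,\sG$ as operators from their factors in $J^c$ to their factors in $J$, and write $\sF$ for the first. Then $f_i$ corresponds to $\sF-\sC\sM\sR$.

Take the box given by Lemma \ref{lem:small} for $e$. For every selection, apply Lemma \ref{lem:tame} to $b$ with $S=J^c$ and with $S=J$, and call the tame parts $b_C$ and $b_R$. Conditionally on the groups in $J$, apply it to $b_R$ with $S=J^c$. Conditionally on the groups in $J^c$, apply it with $S=J$ to the pair $(b,b_C)$, viewed as a tame kernel in $x_J$ with values in a direct sum. By \eqref{eq:second} and Markov's inequality, w.o.p.\ the remainders $T_{J^c}b-b_C$ and $T_Jb-b_R$ have norm at most $\lambda$, and so do their images under $T_J$ and $T_{J^c}$, respectively. Hence, w.o.p., for all selections in the box,
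\begin{equation}\label{eq:close}
\|\sC-b_C\|+\|\sR-b_R\|+\|\sG-T_Jb_C\|+\|\sG-T_{J^c}b_R\|\lesssim\lambda .
\end{equation}
Adding a kernel of norm $\lesssim\lambda$ changes either side of Lemma \ref{lem:tame}(b) by a bounded factor. The four applications therefore give, for all $u,v,w$,
\begin{gather}
\|\sC\|_I\lesssim\|f\|_I+\lambda\quad(I\subset J),\qquad
\|\sR\|_I\lesssim\|f\|_I+\lambda\quad(I\subset J^c),\label{eq:upper}\\
\|\sR^*u\|\lesssim\|\sG^*u\|+\lambda\|u\|,\label{eq:low1}\\
\|\sF v-\sC w\|\lesssim\|\sR v-\sG w\|+\lambda\|v\|+\lambda\|w\|.\label{eq:low2}
\end{gather}
The rest of the argument is deterministic.

\emph{The new norm.} Let $\sW=(\sG\sG^*+\lambda^2)^{-1/2}$. By \eqref{eq:low1}, $\|\sW\sR\|_\op\lesssim1$. As $\sM\sR=(\sG^*\sW)(\sW\sR)$ and $\sR-\sG\sM\sR=\lambda^2\sW(\sW\sR)$, we get
\[
\|\sM\sR\|_\op\lesssim1,\qquad\|\sR-\sG\sM\sR\|_\op\lesssim\lambda .
\]
Taking $w=\sM\sR v$ in \eqref{eq:low2} yields $\|f_i\|_J\lesssim\lambda$. Moreover, $\|\sM\|_\op\le1/(2\lambda)$ and $\|\sG\sM\|_\op\le1$, so \eqref{eq:low2} with $v=0$ gives $\|\sC\sM\|_\op\lesssim1$.

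\emph{The earlier norms.} Let $I=J_j$ with $j<i$. We must show that $\|\sC\sM\sR\|_I\lesssim\lambda$. This norm is at most $\|\sC\|_I\|\sM\sR\|_\op$ if $I\subset J$, and at most $\|\sC\sM\|_\op\|\sR\|_I$ if $I\subset J^c$. In these cases \eqref{eq:upper} suffices. Otherwise $I$ meets both $J$ and $J^c$. Since $|I|\le|J|$, the sets $J\setminus I$ and $I\setminus J$ are then nonempty and smaller than $J$, so both precede $J$ in the list. By \eqref{eq:upper}, it is enough to prove
\begin{equation}\label{eq:cross}
\|\sC\sM\sR\|_I\le\|\sC\|_{J\setminus I}\,\|\sM\|_\op\,\|\sR\|_{I\setminus J}.
\end{equation}
Let $\alpha_1,\ldots,\alpha_4$ index orthonormal bases for the factors in $J\cap I$, $J\setminus I$, $I\setminus J$ and $(I\cup J)^c$. Testing $\sC\sM\sR$ against unit vectors $u$ on $I$ and $v$ on $I^c$ gives
\[
\sum_{\alpha_1,\alpha_4}\sum_{s,r}
\Big(\sum_{\alpha_2}\sC_{\alpha_1\alpha_2s}v_{\alpha_2\alpha_4}\Big)\sM_{sr}
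\Big(\sum_{\alpha_3}\sR_{r\alpha_3\alpha_4}u_{\alpha_1\alpha_3}\Big).
\]
The two arrays in parentheses have Euclidean norms at most $\|\sC\|_{J\setminus I}$ and $\|\sR\|_{I\setminus J}$. The Cauchy--Schwarz inequality proves \eqref{eq:cross}.

\emph{Regularity.} By \eqref{eq:close} and the bounds above, $\|b_C\sM\|_\op+\|\sM b_R\|_\op\lesssim1$. Thus
\[
\sC\sM\sR-b_C\sM b_R=(\sC-b_C)\sM\sR+b_C\sM(\sR-b_R)
\]
has tensor (that is, Hilbert--Schmidt) norm $\lesssim\lambda$. The kernel $b_C\sM b_R$ is canonical, and
\[
\|(b_C\sM b_R)(x_I,\cdot)\|_2\le
\begin{cases}
\|b_C(x_I,\cdot)\|_2\,\|\sM b_R\|_\op,&I\subset J,\\
\|b_C\sM\|_\op\,\|b_R(x_I,\cdot)\|_2,&I\subset J^c,\\
\|b_C(x_{I\cap J},\cdot)\|_2\,\|b_R(x_{I\setminus J},\cdot)\|_2/(2\lambda),&\text{otherwise.}
\end{cases}
\]
In the last case $\Lambda_{I\cap J}\Lambda_{I\setminus J}=\lambda^2\Lambda_I$. So $b_C\sM b_R$ is tame and $f_i$ is regular.
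\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
\emph{Round $0$.} Fix a block $\beta$. For $I\subset[k]$ and $|I|\le j\le m$, let $u_{j,I}(x_I)$ be the $U$-statistic of order $j-|I|$ on this block with kernel $\pi_jh(x_I,\cdot)$. Insert \eqref{eq:hoeff} in \eqref{eq:reduce}. For a given $S$, only the sets $W\supset S$ contribute, and $\binom{m-|S|}{j-|S|}$ of them have size $j$. After averaging over the block, the coefficient of $u_{j,I}$ is therefore
\[
\binom mj\sum_{S:\,I\subset S\subset[k]}(-1)^{|S\setminus I|}\binom j{|S|}\Big/\binom k{|S|}.
\]
The term $j=0$ gives $m_h$. The terms $0<j<k$ vanish because $k\le q$. For $j=k$ the coefficient is $\binom mk$ if $I=[k]$ and zero otherwise. So the block average is $m_h+\binom mk\pi_kh+e_\beta$, where $e_\beta$ is a combination of the $u_{j,I}$, $j>k$, with coefficients bounded in terms of $m$. As $u_{j,I}$ is canonical in $x_I$ and constant in the other variables,
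\[
\E\|u_{j,I}\|^2=N^{k-|I|}\binom N{j-|I|}^{-1}\sigma_j^2,
\qquad\text{whence}\qquad
\E\|e_\beta\|^2\lesssim\sum_{j>k}N^{k-j}\sigma_j^2\le\lambda_k^2 .
\]
For $k=q$ the last step uses $\sigma^2/N\le\tau^2$. If $k<q$, then $\pi_kh=0$. If $k=q$, then $\pi_qh=\pi_qg+\pi_qg'$ is regular, since \eqref{eq:trunc} gives
\[
\|\pi_qg\|_\infty\le2^q\sqrt N\lambda,\qquad
\|\pi_qg\|_2\le\sigma_q+\tau\le2\lambda V^{(q-1)/2},\qquad\|\pi_qg'\|\le\lambda .
\]
By \eqref{eq:blocks} applied to $\|e_\beta\|$, w.o.p.\ there is a box on which $f_0$ is regular. We also note that $\E\|f_0\|\lesssim V^{m/2}\lambda_k$ for every fixed selection.

\emph{The last round.} Suppose that $f_\ell=b+e$ is regular and $\|f_\ell\|_J\lesssim\lambda$ for all nonempty proper $J\subset[k]$. Then also $\|b\|_J\lesssim\lambda$. Since $b$ is canonical, these operator norms are the same in $L^2$ as in $\HH$. Thus, in the notation of Theorem \ref{thm:adam}, $\|b\|_{\mathcal J}\lesssim\lambda$ for every partition $\mathcal J$ with at least two classes. Apply that theorem with $u$ a large multiple of $V$. W.o.p., for all selections,
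\[
|\mu_{B_1}\times\cdots\times\mu_{B_k}b|
\lesssim\frac{\sqrt{V\Lambda_\emptyset}+\lambda V^{k/2}}{n_0^{k/2}}
+\max_{I\ne\emptyset}\Big(\frac V{n_0}\Big)^{(k+|I|)/2}\sqrt{\Lambda_I}
\lesssim\lambda N^{-k/2}.
\]
With Lemma \ref{lem:small}, this shows that w.o.p.\ $|\Phi-m_h|\lesssim\lambda N^{-k/2}$ on some box.

\emph{Combining the rounds.} Call a sequence of selections for rounds $0,\ldots,i$ \emph{good} if $f_i$ is regular and $\|f_i\|_{J_j}\lesssim\lambda$ for $j\le i$. For $i=\ell+1$, call it good if $|\Phi-m_h|\lesssim\lambda N^{-k/2}$. The constants are chosen successively in $i$, and the empty sequence is good. Apply the two preceding steps and Lemma \ref{lem:step} conditionally on the earlier groups, and take a union bound over the sequences. W.o.p., every good incomplete sequence has a box of good continuations. Backward induction using \eqref{eq:trim} now shows that for every $\gamma$ there is $C_1=C_1(m,\gamma)\ge1$ for which the probability in the proposition is at most $e^{-\gamma V}$.

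\emph{Dependence on $\lambda$.} Fix all selections. We have $\|f_i\|\le\|f_{i-1}\|+\|\sC\|\|\sR\|/(2\lambda)$. By \eqref{eq:second}, the conditional expectation of $\|\sC\|\|\sR\|$ given the earlier rounds is at most $\|f_{i-1}\|^2$. Hence
\[
\E\min(\|f_i\|,\lambda)\le\tfrac32\,\E\min(\|f_{i-1}\|,\lambda).
\]
Using \eqref{eq:second} once more in the last round,
\[
\PP\{N^{k/2}|\Phi-m_h|>\lambda\}\le\lambda^{-1}\E\min(\|f_\ell\|,\lambda)\le CV^{m/2}\lambda_k/\lambda ,
\]
with $C=C(m)$. Since $\widehat m_{k,\lambda}$ is one of at most $2^{LV}$ values of $\Phi$, the probability in the proposition is also at most $C2^{LV}V^{m/2}\lambda_k/\lambda$. Take the geometric mean of the two bounds and choose $\gamma=\gamma(m)$ large. As $e^{-V}\le\delta$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first control $\widehat\sigma$. With $g$ as in \eqref{eq:trunc} and $\sigma_g^2=\Var g$, the variable $s_\beta(g)^2$ is an average of $N/(2m)$ independent variables with values in $[0,2N\tau^2]$ and mean $\sigma_g^2$. Its variance is at most $4m\tau^2\sigma_g^2$, so $\E(s_\beta(g)-\sigma_g)^2\le4m\tau^2$. Also $s_\beta$ is a seminorm, $\E s_\beta(g')^2\le\tau^2$ and $|\sigma-\sigma_g|\le\tau$. Therefore $\E(s_\beta(h)-\sigma)^2\lesssim\tau^2$. By \eqref{eq:blocks}, there is $C_0=C_0(m)$ such that $|\widehat\sigma-\sigma|\le C_0\tau$ with probability at least $1-\delta/2$.

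By Proposition \ref{prop:fixed} and $\sum_{j\ge0}2^{-j/2}<4$, with probability at least $1-\delta/2$,
\[
|\widehat m_{k,rN^{k/2}}-m_h|\le C_1r\quad\text{for all $k\le q$ and $r\in2^{\mathbb Z}$ with }rN^{k/2}\ge\lambda_k .
\]
Suppose both events occur, and let $r\in2^{\mathbb Z}$ satisfy $r\ge r_*:=2(C_0+1)\lambda_qN^{-q/2}$. Since $\sigma\le\sqrt N\tau$,
\[
2\widehat\sigma\le2(C_0+1)\sqrt N\tau\le rN^{(q+1)/2},
\]
so $k=k(r)\le q$. If $k=q$, then $rN^{k/2}\ge\lambda_k$ by the choice of $r$. If $k<q$, then $\sigma\le\widehat\sigma+C_0\tau\le rN^{q/2}$, which again means $rN^{k/2}\ge\lambda_k$. Thus $m_h\in\mathcal I_r$ for all dyadic $r\ge r_*$. For the least such $r$, both $\widehat m$ and $m_h$ lie in $\mathcal I_r$, and so $|\widehat m-m_h|\le4C_1r_*$. Finally, \eqref{eq:N} gives $\tau\le4\sqrt L\,\tau(t/n)$ and turns this bound into \eqref{eq:main}.
\end{proof}

\subsection{Bounded moment of order $p$ with $2<p\le\infty$}

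Let $M_p=\|h-m_h\|_{L^p(P^m)}$. H\"older's inequality gives $\tau(\epsilon)\le M_p\,\epsilon^{1/2-1/p}$, so the same estimator benefits from any additional moment.

\begin{cor}\label{cor:p}
Under the assumptions of Theorem \ref{thm:main}, with probability at least $1-\delta$, for all $p\in[2,\infty]$,
\[
|\widehat m-m_h|\le K_m\left(\sigma_q\frac{\sqrt t}{n^{q/2}}+M_p\Big(\frac tn\Big)^{\frac{q+1}2-\frac1p}\right).
\]
\end{cor}

For $p>2$ the bound is at most $2K_mM_p\sqrt t/n^{q/2}$ whenever $t\le n^{(p-2)/(pq-2)}$. For bounded kernels this range is $t\le n^{1/q}$. When $q=m$ and $p=\infty$, the corollary is \eqref{eq:AG} with $t^{m/2}$ replaced by $\sqrt t$ in the first term.

\section{Lower bounds}\label{sec:lower}

The following bounds hold for all estimators, including those that know $h$ on the whole space and all parameters of the class.

\begin{theorem}\label{thm:lower}
Let $1\le q\le m$, $\delta\le1/100$ and $t=\log(1/\delta)\le n$. Consider either of the following constraints, with the corresponding rate $r$.
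\begin{itemize}
\item[(i)] $\sigma\le\bar\sigma$ and $\tau(t/n)\le\bar\tau$, where $0<\sqrt{t/n}\,\bar\sigma\le\bar\tau\le\bar\sigma$, and
\[
r=\bar\sigma\frac{\sqrt t}{n^{q/2}}+\bar\tau\Big(\frac tn\Big)^{q/2}.
\]
\item[(ii)] $M_p\le1$, where $2\le p\le\infty$, and
\[
r=\frac{\sqrt t}{n^{q/2}}+\Big(\frac tn\Big)^{\frac q2+\lfloor\frac q2\rfloor(\frac12-\frac1p)}.
\]
\end{itemize}
There are a space $\X$ and a symmetric kernel $h:\X^m\to\R$ with the following property. For every estimator $\widetilde m(X_1,\ldots,X_n)$ there is a distribution $P$ under which $h$ is degenerate of order $q-1$, the constraint holds, and $\PP\{|\widetilde m-m_h|\ge c_mr\}>\delta$. Here $c_m>0$ depends only on $m$.
\end{theorem}

By \eqref{eq:tau}, part (i) covers all possible values of $(\sigma,\tau(t/n))$. Hence Theorem \ref{thm:main} gives the minimax rate for every $m$ and $q$. In particular, the second term of \eqref{eq:main} cannot be dropped under a variance bound alone. Part (ii) shows that Corollary \ref{cor:p} gives the minimax rate under a bound on $M_p$ for $q\le3$, and for every $q$ in the sub-Gaussian range above. For $q\ge4$ and larger $t$, we do not determine the minimax rate under a bound on $M_p$ with $p>2$.

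Recall that we require degeneracy almost everywhere, whereas \cite{JoLu16} state it at every point. The distributions below are finitely supported, and degeneracy holds at every point of the support.

\begin{proof}
We may assume $m=q$. Indeed, averaging a kernel of $q$ variables over the $q$-subsets of $[m]$ preserves its mean and degeneracy and does not increase $M_p$. It suffices to obtain each term of $r$ separately. Moreover, (i) follows from (ii) by scaling, because each of the conditions $M_\infty\le\bar\sigma$ and $M_2\le\bar\tau$ implies the constraint in (i). We use Le Cam's inequality: if two laws have Hellinger affinity $\mathcal A$, every test between them errs with probability at least $\mathcal A^2/4$ under one of them.

\emph{The first term.} Let $\Omega=[n^2]\times\{-1,1\}$ be a set of labels. To each multiset of $q$ elements of $[n^2]$ attach an independent variable $\xi$ with density $\cos^2(\pi u/2)$ on $[-1,1]$. For $\theta\in\{0,\theta_1\}$, where $\theta_1=\pi^{-1}\sqrt{t/n^q}$, set
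\[
\kappa\big((a_1,s_1),\ldots,(a_q,s_q)\big)=\theta+s_1\cdots s_q\,\xi_{\{a_1,\ldots,a_q\}} .
\]
Under the uniform law on $\Omega$, the kernel $\kappa-\theta$ is canonical and bounded by $1$.

We turn $\kappa$ into a fixed kernel by additive secret sharing. For each multiset $W$ of $q$ labels, write $\kappa(W)$ modulo $8$ as a sum of shares $z_{\omega,W}\in\R/8\mathbb Z$, one for each distinct $\omega\in W$. Choose the shares uniformly subject to this constraint, independently over $W$. Put $\iota(\omega)=(\omega,(z_{\omega,W})_{W\ni\omega})$, and let $\X$ be the space of all lists of this form. If two different arguments of $h$ have the same label, let $h=0$. Otherwise let $h$ be the representative in $[-4,4)$ of the sum of the shares that its distinct arguments hold for their multiset of labels. This symmetric kernel is nonrandom and does not depend on $\theta$, and $h(\iota(\omega_1),\ldots,\iota(\omega_q))=\kappa(\omega_1,\ldots,\omega_q)$. Let $P$ be the (random) uniform distribution on $\iota(\Omega)$. Then $m_h=\theta$ and $M_\infty\le1$.

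With probability at least $1/2$ the $n$ sampled labels have different first coordinates. Condition on such labels. The observed shares of a multiset containing an unsampled label are independent and uniform. The other shares depend on $\theta$ only through at most $n^q$ values $\kappa(W)$, which are independent copies of $\theta+\xi$. The derivative of the square root of the density of $\xi$ has squared $L^2$ norm $\pi^2/4$. So the two conditional laws of the sample satisfy
\[
\mathcal A^2\ge(1-\pi^2\theta_1^2/8)^{2n^q}\ge e^{-t/2}.
\]
For some $\theta$ and some realization of $P$, the error is therefore at least $\theta_1/2$ with probability at least $\sqrt\delta/8>\delta$.

\emph{The second term.} Put $\alpha=t/(12n)$, $s=\sqrt\alpha$, $\eta=\alpha^{1-1/p}\le s$ and $j_0=\lceil q/2\rceil$. On $\X=\{-1,1,a_+,a_-\}$, let $P_\pm$ give mass $\alpha$ to $a_\pm$ and mass $(1-\alpha)(1\pm sx)/2$ to $x\in\{-1,1\}$. The affinity of $P_+^n$ and $P_-^n$ satisfies $\mathcal A^2=(1-\alpha)^{3n}\ge e^{-t/2}$. Define
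\[
u_\pm(x)=x\mp s,\quad v_\pm(x)=\eta\quad(x\in\{-1,1\}),\qquad
u_\pm(a_\pm)=0,\quad v_\pm(a_\pm)=-\eta\,\frac{1-\alpha}\alpha .
\]
These functions are centered under $P_\pm$ and have $L^p(P_\pm)$ norm at most $2$. The polynomial
\[
F(y)=\eta^{q-j_0}s^{j_0}\int_0^{y/s}(1-z^2)^{j_0-1}\,dz
\]
has degree at most $q$ and Taylor expansions $F(y)=F(\pm s)+\sum_{j=j_0}^qc_j^\pm(y\mp s)^j$, where $|c_j^\pm|\lesssim\eta^{q-j_0}s^{j_0-j}\le\eta^{q-j}$. On the support of $P_\pm^q$ put
\[
h(x)=F(\pm s)+\sum_{j=j_0}^q\frac{c_j^\pm}{\eta^{q-j}\binom qj}\sum_{I\subset[q],\,|I|=j}\ \prod_{i\in I}u_\pm(x_i)\prod_{i\notin I}v_\pm(x_i),
\]
and put $h=0$ elsewhere. The two definitions agree on $\{-1,1\}^q$, where both equal the unique symmetric multi-affine polynomial whose restriction to the diagonal is $F$. Under $P_\pm$, the kernel $h-F(\pm s)$ is canonical and $M_p\lesssim1$. The two means differ by $F(s)-F(-s)\asymp\eta^{q-j_0}s^{j_0}$, which is of the order of the second term in (ii). Dividing $h$ by a constant and applying Le Cam's inequality completes the proof.
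\end{proof}

\section{Appendix}

\subsection{Two concentration inequalities}

For $b:\X^k\to\R$ and a partition $\mathcal J$ of $[k]$ into $|\mathcal J|$ nonempty classes, let
\[
\|b\|_{\mathcal J}=\sup\Big\{\int b(x)\prod_{J\in\mathcal J}\phi_J(x_J)\,dP^k(x)\ :\ \|\phi_J\|_2\le1\Big\}.
\]
The following result of \cite{Ad06} is a rewriting of Theorem 3 in \cite{AdLa08}.

\begin{theorem}\label{thm:adam}
Let $b:\X^k\to\R$ be bounded and canonical, and let $\mu_1,\ldots,\mu_k$ be the empirical measures of independent samples of size $n_0$ from $P$. There is $C=C(k)$ such that, for all $u>0$, with probability at least $1-Ce^{-u}$,
\[
|\mu_1\times\cdots\times\mu_kb|\le C\max_{\mathcal J}\frac{u^{|\mathcal J|/2}\|b\|_{\mathcal J}}{n_0^{k/2}}
+C\max_{\emptyset\ne I\subset[k]}\Big(\frac u{n_0}\Big)^{(k+|I|)/2}\operatorname*{ess\,sup}_{x_I}\|b(x_I,\cdot)\|_2 .
\]
\end{theorem}

We also need the dimension-free Bernstein inequality of \citet[Theorem 3.1 and Section 3.2]{Mi17}.

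\begin{theorem}\label{thm:bern}
Let $Z_i$ be finitely many independent, centered, self-adjoint Hilbert--Schmidt operators on a separable Hilbert space, with $\|Z_i\|_\op\le U$. Put $\Sigma=\sum_i\E Z_i^2$ and $v=\|\Sigma\|_\op>0$. If $y>0$ and $y^2\ge v+Uy/3$, then
\[
\PP\Big\{\Big\|\sum_iZ_i\Big\|_\op>y\Big\}\le14\,\frac{\operatorname{tr}\Sigma}v\exp\Big(-\frac{y^2/2}{v+Uy/3}\Big).
\]
\end{theorem}

We use it in the following form. Suppose that the $Q_i$ are independent, $0\preceq Q_i\preceq\rho\,\mathrm{Id}$ with $0<\rho\le1/5$, and $\sum_i\E Q_i$ has norm at most $1$ and trace at most $D$. Then
\begin{equation}\label{eq:bern}
\PP\Big\{\Big\|\sum_i(Q_i-\E Q_i)\Big\|_\op>\frac12\Big\}\le14(D+1)e^{-1/(10\rho)}.
\end{equation}
Indeed, $Z_i=Q_i-\E Q_i$ satisfy $\Sigma\preceq\rho\sum_i\E Q_i$. Adjoin one coordinate, carrying further independent centered summands bounded by $\rho$ with total variance $\rho$. Then $U=v=\rho$ and $\operatorname{tr}\Sigma\le\rho(D+1)$, and we take $y=1/2$.

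\subsection{Proof of Lemma \ref{lem:small}}

For a block $\beta$ and a set $A$ of blocks, define the maps
\[
\Theta_\beta\phi=(\phi,\ T_\beta\phi,\ \sqrt N\mu_\beta\phi)\in\HH\oplus\R^{N/2}\oplus\R,\qquad
\Theta_A\phi=V^{-1/2}(\Theta_\beta\phi)_{\beta\in A}.
\]
Apply them in the first variable of $e$, using the first group. By \eqref{eq:second}, $\E\|\Theta_\beta e\|^2\le3\|e\|^2$. By \eqref{eq:blocks}, w.o.p.\ there is a set $A_1$ of at least $3V/4$ blocks with $\|\Theta_{A_1}e\|\lesssim\|e\|$. Condition on the first group, repeat the argument in the second variable of $\Theta_{A_1}e$, and continue. We obtain w.o.p.\ a box with
\[
\|(\Theta_{A_1}\otimes\cdots\otimes\Theta_{A_k})e\|\lesssim\|e\| .
\]
If $B\subset A$ is a half-sample, then $T_B=\sqrt{2/V}\,(T_\beta)_{\beta\subset B}$ and $\mu_B=(2/V)\sum_{\beta\subset B}\mu_\beta$. So each of the identity, $T_B$ and $\sqrt N\mu_B$ equals $\Theta_A$ followed by a linear map of norm at most $\sqrt2$. Taking tensor products of these maps proves the lemma.\qed

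\subsection{Proof of Lemma \ref{lem:tame}}

Suppose first that $S$ is a single variable. Let $K$ be the constant of $b$ and let $u\ge10$ be a large constant. Write $T_Sb=(\Delta_i)_{i\le n_0/2}$, where the kernels $\Delta_i=(b(Y_i,\cdot)-b(Y_i',\cdot))/\sqrt{n_0}$ are independent and canonical in the remaining variables.

(a) Fix a possibly empty set $I$ of remaining variables. Put $\zeta_i=\|\Delta_i(x_I,\cdot)\|_2^2$ and $Z_I(x_I)=\sum_i\zeta_i=\|(T_Sb)(x_I,\cdot)\|_2^2$. For almost every $x_I$,
\[
\zeta_i\le\frac{4K\lambda^2N^{|I|+1}}{n_0}\le\frac{8K\Lambda_I}V\le2K\Lambda_I,\qquad
\E Z_I=\|b(x_I,\cdot)\|_2^2\le K\Lambda_I .
\]
Since $e^y\le1+2y$ on $[0,1]$, we have $\E\exp(VZ_I/(8K\Lambda_I))\le e^{V/4}$. By independence and Markov's inequality,
\[
\E\big[Z_I\one_{\{Z_I>uK\Lambda_I\}}\big]
\le\sum_i\E\zeta_i\ \PP\{Z_I-\zeta_i>(u-2)K\Lambda_I\}
\le\|b(x_I,\cdot)\|_2^2\,e^{-(u-4)V/8}.
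\]
Let $\mathcal G$ be the set of $x$ such that $Z_I(x_I)\le uK\Lambda_I$ for all $I$. Integrating over $x_I$ and summing over $I$,
\[
\E\|\one_{\mathcal G^c}T_Sb\|_2^2\le2^mK\lambda^2V^{k-1}e^{-(u-4)V/8}\le\lambda^2e^{-\gamma V}
\]
if $u$ is large enough. Let $\Pi$ denote centering in all remaining variables, and put $b'=\Pi(\one_{\mathcal G}T_Sb)$ and $d=\Pi(\one_{\mathcal G^c}T_Sb)$. Then $T_Sb=b'+d$ and $\|d\|=\|d\|_2\le\|\one_{\mathcal G^c}T_Sb\|_2$. By construction, $\|(\one_{\mathcal G}T_Sb)(x_I,\cdot)\|_2^2\le uK\Lambda_I$ for all $I$. Centering in a variable outside $I$ does not increase this bound, and centering in a variable of $I$ multiplies it by at most $4$. So $b'$ is tame with constant $4^muK$.

(b) Define positive operators on the product of the factors in $I$ by $\langle\Gamma v,v\rangle=\|b[v]\|^2$ and $\langle\Gamma_iv,v\rangle=\|\Delta_i[v]\|^2$. As $b$ is centered in the sampled variable,
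\[
\sum_i\E\Gamma_i=\Gamma,\qquad\|\Gamma_i\|_\op\le\|\Delta_i\|^2\le\frac{8K\lambda^2}V,\qquad
\operatorname{tr}\Gamma=\|b\|^2\le K\lambda^2V^{k-1}.
\]
Apply \eqref{eq:bern} to $Q_i=(\Gamma+uK\lambda^2)^{-1/2}\Gamma_i(\Gamma+uK\lambda^2)^{-1/2}$, with $\rho=8/(uV)$ and $D=V^{k-1}$. Except with probability at most $28V^{k-1}e^{-uV/80}$, for all $v$,
\[
\Big|\,\|(T_Sb)[v]\|^2-\|b[v]\|^2\Big|\le\tfrac12\big(\|b[v]\|^2+uK\lambda^2\|v\|^2\big).
\]
A union bound over $I$ gives (b).

For general $S$, treat its variables one at a time, applying the above conditionally to the current tame part. By \eqref{eq:second}, later applications of $T_B$ do not increase the expected squared norm of a remainder. Adding the at most $m$ remainders and increasing $\gamma$ gives (a). By Markov's inequality, w.o.p.\ all remainders and their later images have norm at most $\lambda$. Each then changes the expressions in (b) by at most a factor of $2$, so the one-variable comparisons combine to give (b).\qed

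\end{document}
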